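\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\text{\rm d}}
\renewcommand{\Re}{\text{\rm Re}\,}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\lip}{\mathrm{Lip}}

\newtheorem{stat}{Statement}[section]
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\newtheorem{example}[stat]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Intermittence for nonlinear parabolic SPDEs\\
by It\^o's formula and a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foondun and Khoshnevisan proved existence, uniqueness, exponential moment
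bounds, and weak intermittence for $\partial_tu=\sL u+\sigma(u)\dot w$,
where $\sL$ generates a L\'evy process and $\dot w$ is space-time white
noise. We give a short and elementary proof of these results. It uses
neither the Burkholder--Davis--Gundy inequality nor Davis's theorem on its
best constant, and it solves no renewal equation.

The conclusions are also somewhat stronger. In the bound for the $k$th
moment, the largest zero of the $k$th Hermite polynomial is replaced by
$\sqrt{k-1}$. The exponential lower bound for the second moment holds at
all times, uniformly in space.

\vskip.2cm\noindent{\it Keywords:} Stochastic heat equation, L\'evy
processes, Liapounov exponents, weak intermittence, It\^o's formula.

\noindent{\it AMS subject classification:} Primary: 60H15; Secondary: 60H05.
\end{abstract}

\section{Introduction}

Let $\dot w$ be a white noise on $\R_+\times\R$, and consider the equation
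\begin{equation}\label{heat}\left|\begin{split}
	&\partial_tu(t,x)=(\sL u)(t,x)+\sigma(u(t,x))\dot w(t,x),\\
	&u(0,x)=u_0(x).
\end{split}\right.\end{equation}
The operator $\sL$ generates a real L\'evy process $X$ with
$\E e^{i\xi X_t}=e^{-t\Psi(\xi)}$. We write $\bar X$ for the difference of
two independent copies of $X$. Our standing hypotheses are those of
Foondun and Khoshnevisan \cite{FK}:
\begin{enumerate}
	\item[(i)] $\sigma:\R\to\R$ has Lipschitz constant
		$\lip_\sigma\in(0,\infty)$;
	\item[(ii)] $u_0:\R\to\R_+$ is bounded and measurable; and
	\item[(iii)] for every $\beta>0$,
		\[
			\Upsilon(\beta):=\frac1{2\pi}\int_\R
			\frac{\d\xi}{\beta+2\Re\Psi(\xi)}<\infty.
		\]
\end{enumerate}
The function $\Upsilon$ decreases strictly to zero. For $r>0$ put
$\Upsilon^{-1}(r):=\sup\{\beta>0:\Upsilon(\beta)>r\}$, with
$\sup\varnothing:=0$. The growth of the solution is measured by
\begin{equation}
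	\bar\gamma(k):=\limsup_{t\to\infty}\frac1t\ln\E\left(|u(t,x)|^k\right),
\end{equation}
and every assertion about $\bar\gamma$ is meant for all $x\in\R$. The
solution is \emph{weakly intermittent} when $\bar\gamma(2)>0$ and
$\bar\gamma(k)<\infty$ for all $k>2$.

The main result of \cite{FK} comes in three parts, namely Theorems 2.1,
2.7, and 2.10 there. Set $\eta:=\inf_xu_0(x)$.
\begin{enumerate}
	\item[(A)] \emph{Equation \eqref{heat} has a unique solution. If $k\ge2$
		is an even integer and $z_k$ is the largest zero of the Hermite
		polynomial $\mathit{He}_k$, then}
		\begin{equation}\label{eq:FK}
			\bar\gamma(k)\le\inf\left\{\beta>0:\
			\Upsilon(2\beta/k)<(z_k\lip_\sigma)^{-2}\right\}<\infty.
		\end{equation}
	\item[(B)] \emph{If $\eta>0$ and $q:=\inf_{z\ne0}|\sigma(z)/z|>0$, then
		$\bar\gamma(2)\ge\Upsilon^{-1}(q^{-2})$.} (On the positivity of
		this bound, see Remark \ref{rem:pos}.)
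	\item[(C)] \emph{If $\bar X$ is recurrent and
		$\liminf_{|z|\to\infty}|\sigma(z)/z|>0$, then there is $\eta_0>0$
		such that $u$ is weakly intermittent whenever $\eta\ge\eta_0$.}
\end{enumerate}
The purpose of this note is to prove all three by simpler means.

The shortest earlier treatment that we know rests on the stochastic Young
inequality of Conus and Khoshnevisan \cite{CK10,CK12}; see Khoshnevisan's
lectures \cite{Kh}, and Tindel \cite{Tindel} for a recent account of the
subject. In that treatment, a stochastic integral is first bounded by its
quadratic variation, using the Burkholder--Davis--Gundy [BDG] inequality.
The quadratic variation is then bounded by Minkowski's inequality. To reach
\eqref{eq:FK} in this way one needs the theorem of Davis \cite{Davis} that
the best BDG constant is $z_k$. That theorem is the one difficult
ingredient of the proof, and it is quoted.

We remove that ingredient. The inequality that results from the two steps
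follows directly from It\^o's formula, with the constant
$\sqrt{k-1}\le z_k$. A single contraction estimate then gives existence,
uniqueness, and the growth bound together.

Parts (B) and (C) are proved in \cite{FK} by taking Laplace transforms and
summing two different renewal series. We observe that they become the same
statement once a constant is subtracted from the second moment. That
statement follows by looking at the infimum of the exponentially weighted
second moment over a bounded time interval.

Several of the ideas are borrowed. For Brownian integrals, Lemma
\ref{lem:ito} and its proof go back to Zakai \cite{Zakai}; Rio \cite{Rio}
has a discrete-time counterpart. It\^o's formula has been used to bound
moments of critical stochastic heat equations by Dunlap and Graham
\cite{DG} and by Dunlap, Hairer, and Li \cite[\S4]{DHL}. For linear
$\sigma$, the factor $k-1$ is familiar from hypercontractivity; see L\^e
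\cite{Le}. The weighted norms are those of \cite{FK}, and Lemma
\ref{lem:young} is the stochastic Young inequality with a smaller constant.
Lower bounds that take an infimum in space, or compare a weighted second
moment with itself, appear in \cite{Kh} and \cite[\S4]{CK10}. For the
Laplacian, lower bounds valid at all large times are known by other
arguments \cite{CD,ChK}. What we contribute is the resulting elementary
proof of (A)--(C) in full generality.

The results are stated in \S\ref{sec:main}. Section \ref{sec:apriori}
contains two estimates, and \S\ref{sec:proofs} completes the proofs.
Appendix \ref{sec:meas} checks the routine measurability facts that any
fixed-point construction requires.

\section{Main results}\label{sec:main}

Write $\|\cdot\|_k$ for the norm of $L^k(\P)$. As in \cite{FK}, a
\emph{solution} is a predictable random field that satisfies the mild form
\eqref{mild} of \eqref{heat}, and for which $\|u(t,x)\|_2$ is bounded on
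$[0,T]\times\R$ for every $T>0$. Random fields that are modifications of
each other are identified.

\begin{theorem}\label{th:upper}
	Equation \eqref{heat} has exactly one solution. If the real numbers
	$k\ge2$ and $\beta>0$ satisfy
	\begin{equation}\label{eq:theta}
		\theta:=\lip_\sigma\sqrt{(k-1)\Upsilon(\beta)}<1,
	\end{equation}
	then for all $t\ge0$ and $x\in\R$,
	\begin{equation}\label{eq:upper}
		\|u(t,x)\|_k\le
		\frac{\sup u_0+|\sigma(0)|/\lip_\sigma}{1-\theta}\,e^{\beta t/2}.
	\end{equation}
	In particular, for every real $k\ge2$,
	\begin{equation}\label{eq:UB}
		\bar\gamma(k)\le\inf\left\{\beta>0:\ \Upsilon(2\beta/k)<
		\frac1{(k-1)\lip_\sigma^2}\right\}<\infty.
	\end{equation}
\end{theorem}

\begin{remark}\label{rem:He}
	Theorem \ref{th:upper} contains (A). Indeed,
	$\mathit{He}_k(z)=z^k-\binom k2z^{k-2}+\cdots$ has $k$ distinct real
	zeros, placed symmetrically about the origin. By Vi\`ete's formulas
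	their squares add up to $k(k-1)$. Hence $z_k^2\ge k-1$, with strict
	inequality for $k\ge3$.\qed
\end{remark}

The next theorem is the lower bound. Its case $A=0$ contains (B).

\begin{theorem}\label{th:lower}
	Let $q>0$ and $A\ge0$. Suppose that $|\sigma(z)|\ge q|z|$ whenever
	$|z|>A$, and that $\eta>A$. Then for every $\beta>0$ with
	$q^2\Upsilon(\beta)>1$ there is $c>0$ such that
	\begin{equation}\label{eq:lower}
		\E\left(|u(t,x)|^2\right)\ge c\,e^{\beta t}
		\qquad\text{for all $t\ge0$ and $x\in\R$}.
	\end{equation}
	Moreover, $\bar\gamma(2)\ge\Upsilon^{-1}(q^{-2})$.
\end{theorem}

Part (C) follows, with an explicit threshold.

\begin{corollary}\label{cor:WI}
	Suppose that $\bar X$ is recurrent and
	$\liminf_{|z|\to\infty}|\sigma(z)/z|>0$. Let
	$a:=\sup\{|z|:\sigma(z)=0\}$, which is finite. Then $u$ is weakly
	intermittent whenever $\eta>a$.
\end{corollary}

If $\sigma(a)=0$, then this threshold is the best possible, since
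$u_0\equiv a$ gives $u\equiv a$.

\begin{remark}\label{rem:pos}
	The number $\Upsilon^{-1}(q^{-2})$ is positive exactly when
	$q^2\Upsilon(0+)>1$. By \eqref{eq:rec} below, this holds for every
	$q>0$ if $\bar X$ is recurrent. Theorem 2.7 of \cite{FK} asserts
	positivity without this proviso, but the proviso is needed, as
	Proposition 2.5 of that paper also shows. For example,
	$\Psi(\xi)=|\xi|^{1/2}+\xi^2$ has $\Upsilon(0+)<\infty$. If
	$\sigma(z)=qz$ and $q^2\Upsilon(0+)\le1$, then \eqref{eq:UB} gives
	$\bar\gamma(2)\le0$.\qed
\end{remark}

\begin{example}
	Let $\sigma(z)=\lambda z$ with $\lambda\ne0$, and let $\eta>0$. The two
	theorems recover the formula
	$\bar\gamma(2)=\Upsilon^{-1}(\lambda^{-2})$ of \cite[Corollary 2.8]{FK}.
	If $\sL=\kappa\partial_{xx}$, then $\Upsilon(\beta)=(8\kappa\beta)^{-1/2}$,
	and \eqref{eq:UB} reads
	\[
		\bar\gamma(k)\le\frac{k(k-1)^2\lambda^4}{16\kappa}.
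	\]
	For $u_0\equiv1$ and integer $k\ge2$, the exact value is
	$k(k^2-1)\lambda^4/(48\kappa)$; see \cite{BC,Chen}. The ratio of our
	bound to the exact value is $3(k-1)/(k+1)<3$. For \eqref{eq:FK}, the
	ratio tends to $48$ as $k\to\infty$.\qed
\end{example}

\section{A priori bounds}\label{sec:apriori}

We first set up the mild equation. For $t>0$, the function
$|e^{-t\Psi}|\le(1+t\Re\Psi)^{-1}$ is integrable, by (iii). Fourier
inversion therefore gives $X_t$ a bounded density $p_t(x)$ that is jointly
continuous on $(0,\infty)\times\R$. By the theorems of Plancherel and
Tonelli,
\begin{equation}\label{eq:mass}
	\int_0^\infty e^{-\beta s}\|p_s\|_{L^2(\R)}^2\,\d s
	=\frac1{2\pi}\int_\R\int_0^\infty e^{-s(\beta+2\Re\Psi(\xi))}\,\d s\,\d\xi
	=\Upsilon(\beta).
\end{equation}

Predictability refers to the usual augmented filtration of the noise. From
Walsh's theory \cite[Chapter 2]{Walsh} we use only the basic property of
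the integral: if $\Phi$ is predictable and
$\E\int_0^T\int_\R\Phi^2\,\d y\,\d s<\infty$, then
\begin{equation}\label{eq:M}
	M_t:=\int_0^t\int_\R\Phi(s,y)\,w(\d s\,\d y)\qquad(0\le t\le T)
\end{equation}
is a continuous $L^2(\P)$-martingale, linear in $\Phi$, with $M_0=0$ and
$\langle M\rangle_t=\int_0^t\int_\R\Phi^2\,\d y\,\d s$. Put
\[
	(\sG u_0)(t,x):=\E u_0(x+X_t),\qquad
	(\sK f)(t,x):=\int_0^t\int_\R p_{t-s}(y-x)f(s,y)\,w(\d s\,\d y).
\]
Then $\eta\le\sG u_0\le\sup u_0$, and the mild form of \eqref{heat} is
\begin{equation}\label{mild}
	u=\sG u_0+\sK(\sigma(u)).
\end{equation}

The following version of Zakai's inequality takes the place of Davis's
theorem.

\begin{lemma}\label{lem:ito}
	Let $k\ge2$ be real and $\Phi$ be predictable. If
	$h(s):=\int_\R\|\Phi(s,y)\|_k^2\,\d y$ is integrable on $[0,T]$, then
	the martingale \eqref{eq:M} satisfies
	\[
		\|M_T\|_k^2\le(k-1)\int_0^Th(s)\,\d s.
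	\]
\end{lemma}

\begin{proof}
	Let $N$ be $M$ stopped when $|M|$ first reaches $n$. Apply It\^o's
	formula to the $C^2$ function $|z|^k$. The martingale term has mean
	zero because $N$ is bounded. Hence, by H\"older's inequality,
	\begin{align*}
		\|N_t\|_k^k&\le\frac{k(k-1)}2\int_0^t\int_\R
			\E\left(|N_s|^{k-2}\,\Phi(s,y)^2\right)\d y\,\d s\\
		&\le\frac{k(k-1)}2\int_0^t\|N_s\|_k^{k-2}\,h(s)\,\d s.
	\end{align*}
	Add $\epsilon>0$ to the last expression and call the sum $g(t)$. Then
	$g$ is absolutely continuous, $g\ge\epsilon$, and
	$\|N_t\|_k\le g(t)^{1/k}$. So for almost every $t$,
	\[
		\frac{\d}{\d t}\,g(t)^{2/k}
		=(k-1)\left(\frac{\|N_t\|_k}{g(t)^{1/k}}\right)^{k-2}h(t)
		\le(k-1)h(t).
	\]
	Integration gives
	$\|N_T\|_k^2\le g(T)^{2/k}\le\epsilon^{2/k}+(k-1)\int_0^Th(s)\,\d s$.
	Let $\epsilon\downarrow0$, and then let $n\to\infty$ using Fatou's lemma.
\end{proof}

For $k\ge2$ and $\beta,T>0$, let $\sB_{k,T}$ be the space of predictable
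random fields $f$ on $[0,T]\times\R$ for which
\[
	\|f\|_{k,\beta,T}:=\sup_{0\le t\le T}\,\sup_{x\in\R}\,
	e^{-\beta t/2}\|f(t,x)\|_k<\infty.
\]
The space does not depend on $\beta$, and $\sB_{k,T}\subseteq\sB_{2,T}$.
It is complete, and $\sK f$ has a predictable modification for each of its
elements $f$; see Appendix \ref{sec:meas}.

\begin{lemma}\label{lem:young}
	For every $f\in\sB_{k,T}$,
	\[
		\|\sK f\|_{k,\beta,T}\le\sqrt{(k-1)\Upsilon(\beta)}\ \|f\|_{k,\beta,T}.
	\]
\end{lemma}

\begin{proof}
	Fix $(t,x)\in[0,T]\times\R$, and apply Lemma \ref{lem:ito} on $[0,t]$ to
	$\Phi(s,y):=p_{t-s}(y-x)f(s,y)$. This gives
	\[
		e^{-\beta t}\|(\sK f)(t,x)\|_k^2\le(k-1)\|f\|_{k,\beta,T}^2
		\int_0^te^{-\beta(t-s)}\|p_{t-s}\|_{L^2(\R)}^2\,\d s.
	\]
	By \eqref{eq:mass}, the integral is at most $\Upsilon(\beta)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:upper}]
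	Let $k$ and $\beta$ satisfy \eqref{eq:theta}; for each $k$, all large
	$\beta$ do. Fix $T>0$, write $\|\cdot\|$ for $\|\cdot\|_{k,\beta,T}$,
	and put $\sS f:=\sG u_0+\sK(\sigma(f))$. By Lemma \ref{lem:young}, for
	all $f,g\in\sB_{k,T}$,
	\[
		\|\sS f-\sS g\|\le\theta\|f-g\|
		\qquad\text{and}\qquad
		\|\sS0\|\le C:=\sup u_0+\frac{|\sigma(0)|}{\lip_\sigma}.
	\]
	Thus $\sS$ is a contraction of $\sB_{k,T}$ into itself, and has exactly
	one fixed point $v$ there. Since $\|v\|=\|\sS v\|\le C+\theta\|v\|$, we
	have $\|v\|\le C/(1-\theta)$.

	The case $k=2$ says that \eqref{heat} has exactly one solution on each
	$[0,T]$. These solutions are therefore consistent, and define the
	unique solution $u$ on $\R_+$. For general $k$, the fixed point $v$
	lies in $\sB_{2,T}$, so it equals $u$ on $[0,T]$. As $C$ and $\theta$
	do not depend on $T$, this proves \eqref{eq:upper}. Consequently
	$\bar\gamma(k)\le k\beta/2$ whenever \eqref{eq:theta} holds, which is
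	\eqref{eq:UB}.
\end{proof}

The lower bound uses the same exponential weight, with an infimum in place
of the supremum.

\begin{proof}[Proof of Theorem \ref{th:lower}]
	Put $F(t,x):=\E(|u(t,x)|^2)-A^2$ and $\delta:=\eta^2-A^2>0$. Since
	$\E u=\sG u_0\ge\eta$, we have $F\ge\delta$. Also,
	$\sigma(z)^2\ge q^2(z^2-A^2)$ for \emph{every} $z$, because the
	right-hand side is nonpositive when $|z|\le A$. So \eqref{mild} and the
	It\^o isometry give
	\begin{equation}\label{eq:F}
		F(t,x)\ge\delta+q^2\int_0^t\int_\R p_s(y-x)^2F(t-s,y)\,\d y\,\d s.
	\end{equation}
	Suppose that $q^2\Upsilon(\beta)>1$. By \eqref{eq:mass}, there is
	$\tau<\infty$ with
	\[
		\rho:=q^2\int_0^\tau e^{-\beta s}\|p_s\|_{L^2(\R)}^2\,\d s>1.
	\]
	Fix $T>\tau$, and let $m$ be the infimum of $e^{-\beta t}F(t,x)$ over
	$[0,T]\times\R$. Then $0<m<\infty$. Inserting
	$F(t-s,y)\ge me^{\beta(t-s)}$ in \eqref{eq:F} shows that
	$e^{-\beta t}F(t,x)\ge\rho m$ for $t\in[\tau,T]$. For $t\in[0,\tau]$ we
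	have $e^{-\beta t}F(t,x)\ge\delta e^{-\beta\tau}$. Therefore
	\[
		m\ge\min\left(\rho m,\ \delta e^{-\beta\tau}\right).
	\]
	Since $\rho m>m$, it follows that $m\ge\delta e^{-\beta\tau}$. This holds
	for every $T>\tau$, and so \eqref{eq:lower} holds with
	$c:=\delta e^{-\beta\tau}$.

	Hence $\bar\gamma(2)\ge\beta$ whenever $q^2\Upsilon(\beta)>1$. In any
	case $\bar\gamma(2)\ge0$, because $F\ge\delta$. These two facts give
	$\bar\gamma(2)\ge\Upsilon^{-1}(q^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WI}]
	The density $y\mapsto\int_\R p_t(y+z)p_t(z)\,\d z$ of $\bar X_t$ is at
	most $\|p_t\|_{L^2(\R)}^2$, by the Cauchy--Schwarz inequality.
	Recurrence and \eqref{eq:mass} thus imply
	\begin{equation}\label{eq:rec}
		2\Upsilon(0+)\ge\int_0^\infty\P\{|\bar X_t|\le1\}\,\d t=\infty.
	\end{equation}
	Choose $A\in(a,\eta)$. On $\{|z|\ge A\}$ the function $|\sigma(z)/z|$ is
	continuous and positive, and it has a positive lower limit at infinity.
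	Its infimum $q$ over that set is therefore positive. Theorem
	\ref{th:lower} and \eqref{eq:rec} give $\bar\gamma(2)>0$, and Theorem
	\ref{th:upper} gives $\bar\gamma(k)<\infty$ for all $k>2$.
\end{proof}

\appendix
\section{Measurability}\label{sec:meas}

The following facts are standard. We include the proof for completeness.

\begin{lemma}
	The space $\sB_{k,T}$ is complete. If $f\in\sB_{2,T}$, then $\sK f$ has
	a predictable modification.
\end{lemma}

\begin{proof}
	Suppose that a random field $g$ and predictable fields $g_n$ satisfy
	\begin{equation}\label{eq:approx}
		\sup_{0\le t\le T}\,\sup_{x\in\R}\|g_n(t,x)-g(t,x)\|_2\to0.
	\end{equation}
	Along a subsequence the suprema are summable, and then
	$g_n(t,x)\to g(t,x)$ almost surely for each $(t,x)$. The pointwise limit
	of that subsequence, set to zero where it does not exist in $\R$, is a
	predictable modification of $g$.

	A Cauchy sequence in $\sB_{k,T}$ converges in $L^k(\P)$, uniformly in
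	$(t,x)$. By the preceding paragraph its limit belongs to $\sB_{k,T}$.

	Now let $f\in\sB_{2,T}$ and $g:=\sK f$. Put $\Gamma(s,y):=p_s(y)$ for
	$0<s\le T$, and $\Gamma(s,y):=0$ otherwise. Then $\Gamma\in L^2(\R^2)$
	by \eqref{eq:mass}. The It\^o isometry bounds $\|g(t,x)-g(t',x')\|_2^2$ by
	\[
		\sup_{s,y}\|f(s,y)\|_2^2\iint_{\R^2}
		\left|\Gamma(t-s,y-x)-\Gamma(t'-s,y-x')\right|^2\d s\,\d y.
	\]
	Translation is continuous in $L^2(\R^2)$, so
	$g:[0,T]\times\R\to L^2(\P)$ is uniformly continuous. Define
	$g_n(0,x):=0$, and $g_n(t,x):=g(i/n,j/n)$ when $i<nt\le i+1$ and
	$j<nx\le j+1$ for integers $i\ge0$ and $j$. These fields are predictable
	because $g$ is adapted, and they satisfy \eqref{eq:approx}.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BC} L. Bertini and N. Cancrini. The stochastic heat equation:
Feynman--Kac formula and intermittence. \emph{J. Statist. Phys.}
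\textbf{78} (1995), 1377--1401.

\bibitem{CD} L. Chen and R. C. Dalang. Moments and growth indices for the
nonlinear stochastic heat equation with rough initial conditions.
\emph{Ann. Probab.} \textbf{43} (2015); arXiv:1307.0600.

\bibitem{Chen} X. Chen. Precise intermittency for the parabolic Anderson
equation with an $(1+1)$-dimensional time-space white noise.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{51} (2015),
1486--1499.

\bibitem{ChK} C. Chong and P. Kevei. Intermittency for the stochastic heat
equation with L\'evy noise. \emph{Ann. Probab.} \textbf{47} (2019);
arXiv:1707.04895.

\bibitem{CK10} D. Conus and D. Khoshnevisan. Weak nonmild solutions to some
SPDEs. \emph{Illinois J. Math.} \textbf{54} (2010); arXiv:1004.2744.

\bibitem{CK12} D. Conus and D. Khoshnevisan. On the existence and position
of the farthest peaks of a family of stochastic heat and wave equations.
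\emph{Probab. Theory Related Fields} \textbf{152} (2012), 681--701.

\bibitem{Davis} B. Davis. On the $L^p$ norms of stochastic integrals and
other martingales. \emph{Duke Math. J.} \textbf{43} (1976), 697--704.

\bibitem{DG} A. Dunlap and C. Graham. The 2D nonlinear stochastic heat
equation: pointwise statistics and the decoupling function.
arXiv:2308.11850.

\bibitem{DHL} A. Dunlap, M. Hairer, and X.-M. Li. A critical stochastic heat
equation with long-range noise. arXiv:2509.23790.

\bibitem{FK} M. Foondun and D. Khoshnevisan. Intermittence and nonlinear
parabolic stochastic partial differential equations.
\emph{Electron. J. Probab.} \textbf{14} (2009), 548--568. Statements and
numbering refer to arXiv:0805.0557.

\bibitem{Kh} D. Khoshnevisan. \emph{Analysis of Stochastic Partial
Differential Equations}. CBMS Regional Conference Series in Mathematics
\textbf{119}, Amer. Math. Soc., 2014.

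\bibitem{Le} K. L\^e. A remark on a result of Xia Chen. arXiv:1509.08120.

\bibitem{Rio} E. Rio. Moment inequalities for sums of dependent random
variables under projective conditions. \emph{J. Theoret. Probab.}
\textbf{22} (2009), 146--163.

\bibitem{Tindel} S. Tindel. \emph{Singular Parabolic Anderson Models: From
Flat Space to Geometric Contexts}. arXiv:2611.11431.

\bibitem{Walsh} J. B. Walsh. An introduction to stochastic partial
differential equations. In \emph{\'Ecole d'\'et\'e de probabilit\'es de
Saint-Flour XIV}, Lecture Notes in Math. \textbf{1180}, Springer, 1986,
265--439.

\bibitem{Zakai} M. Zakai. Some moment inequalities for stochastic integrals
and for solutions of stochastic differential equations.
\emph{Israel J. Math.} \textbf{5} (1967), 170--176.

\end{thebibliography}
\end{small}

\end{document}
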